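\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\m}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fn}{\mathfrak n}
\newcommand{\cR}{\mathcal R}
\newcommand{\MC}{\mathcal{MC}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exm}[thm]{Example}
\newtheorem{conds}[thm]{Condition}
\newtheorem{shitu}[thm]{Situation}
\numberwithin{equation}{section}

\begin{document}

\title[Murphy's law in Lagrangian Floer theory]
{Murphy's law for the Maurer--Cartan spaces of Lagrangian submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
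The moduli spaces of pseudo-holomorphic disks bounding a Lagrangian
submanifold define a filtered $A_\infty$ algebra, and hence a rigid analytic
space of bounding cochains. We prove that, up to a smooth factor, every
singularity of finite type over $\Q$ occurs in such a space. This holds for
embedded special Lagrangian tori with rank one local systems, and also in
dimension four. The ambient manifold can be taken to be Stein with a
holomorphic volume form, and the same spaces occur in projective manifolds.
The proof rests on a realization theorem. Any disjoint collection of framed
codimension two tori in a closed spin manifold with free first homology is
swept out by the boundaries of the holomorphic disks of a suitable
Lagrangian embedding, and we calculate the resulting Maurer--Cartan space to
all orders.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

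In \cite{FOOO2}, Fukaya, Oh, Ohta and Ono construct a compatible system of
Kuranishi structures on the moduli spaces of pseudo-holomorphic disks
bounding a relatively spin Lagrangian submanifold $L\subset X$. Such a system
produces the filtered $A_\infty$ algebra of \cite{FOOO1}. Floer cohomology is
defined only after one solves the Maurer--Cartan equation
\begin{equation}\label{eq:MC}
\m(e^b):=\sum_{k\ge 0}\m_k(b,\dots,b)=0 .
\end{equation}
By \cite{Fu} the solutions form a rigid analytic space $\MC(X,L)$. These
spaces are the local charts of the moduli space of objects of the Fukaya
category. When $L$ is a torus of Maslov class zero, they are the charts from
which a mirror of $X$ is to be glued.

The general theory puts almost no restriction on $\MC(X,L)$. On the other
hand, it is hard to calculate, because \eqref{eq:MC} involves infinitely many
moduli spaces, most of which are not transversal. For an embedded $L$ with
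rank one local systems the classical deformation problem is smooth, and so is
the moduli space of special Lagrangian submanifolds \cite{Mc}. For tori there
are criteria which guarantee that $\MC(X,L)$ is the whole space of local
systems (see \cite{So}). It is therefore natural to ask which spaces really
occur.

In this article we show that $\MC(X,L)$ satisfies \emph{Murphy's law} in the
sense of Vakil \cite{Va}, in characteristic zero. Every singularity of finite
type over $\Q$ occurs up to a smooth factor, even when $L$ is a special
Lagrangian torus (Theorem \ref{thm:murphy}). We deduce this from a theorem
which prescribes all the holomorphic disks bounding $L$ and gives a closed
formula for $\MC(X,L)$ (Theorem \ref{thm:real}). The proof has four steps.
\begin{enumerate}
\item We determine the total contribution to \eqref{eq:MC} of one standard
family of disks of Maslov index zero and of all its multiple covers
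(Section \ref{sec:local}).
\item We attach copies of this family to a complexification of $L$. The union
of $L$ and the attached disks is the zero set of a plurisubharmonic function,
so a Stein neighborhood of it contains no other disk
(Section \ref{sec:stein}).
\item We embed a neighborhood of this union in a projective manifold in which
every new disk has very negative Maslov index (Section \ref{sec:proj}).
\item We solve \eqref{eq:MC} (Section \ref{sec:calc}), and encode arbitrary
polynomial equations in the answer (Section \ref{sec:murphy}).
\end{enumerate}
The facts we use about the virtual fundamental chain are collected in
Section \ref{sec:review}.

\begin{rem}
We mention earlier work and the origin of several ideas.
\begin{enumerate}
\item Singular Maurer--Cartan spaces are familiar for \emph{immersed}
Lagrangian submanifolds; see for example \cite{Hong}. For local systems of
\emph{higher rank}, arbitrary singularities already come from the fundamental
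group \cite{KM}. Neither source of singularities is present in this article.
Other departures from the expected picture for tori, caused by disks of
negative Maslov index, are studied in \cite{Au2}.
\item Our local model is a version of the disk on the Aganagic--Vafa brane
\cite{AV}. Its multiple cover formula goes back to \cite{OV} and was computed
by localization in \cite{KL}. Equations like \eqref{eq:gluing} for linked
disks in dimension three appear in the physics literature; see \cite{EKL}. We
need the formula at the chain level of the $A_\infty$ algebra. We obtain it by
comparing disks of Maslov index two on the two sides of a wall. This idea is
due to Auroux \cite{Au1}; see also \cite{AAK,Yu2}.
\item The use of algebraic approximation to close up a Stein domain follows
\cite{LM}. The reduction of polynomial equations to elementary ones is in the
spirit of \cite{Mn,Va}.
\end{enumerate}
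\end{rem}

\section{Statement of the results}\label{sec:statement}

Let $\Lambda$ be the Novikov field over $\C$ with formal parameter $T$, and
let $\Lambda_0$ be its valuation ring. For a finitely generated $\C$-algebra
$A$ we denote by $A\widehat\otimes\Lambda$ the affinoid algebra of the series
$\sum a_iT^{\lambda_i}$ with $a_i\in A$ and $\lambda_i\to\infty$. We put
$({\rm Spec}\,A)^{\rm an}={\rm Sp}(A\widehat\otimes\Lambda)$. The points of
this space are the $\Lambda_0$-valued points of ${\rm Spec}\,A$. For a
finitely generated abelian group $H$ we put
$\Lambda\langle H\rangle=\C[H]\widehat\otimes\Lambda$, and we write
$y^\gamma$ for the monomial corresponding to $\gamma\in H$.

\begin{shitu}\label{situ:pair}
$(X,\omega,J)$ is a K\"ahler manifold of complex dimension $n$ which is
either closed or Stein. $L\subset X$ is a closed connected embedded
Lagrangian submanifold with a spin structure, and $H_1(L;\Z)$ is free.
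$\diamond$
\end{shitu}

We write $\mu(\beta)$ for the Maslov index of $\beta\in H_2(X,L;\Z)$. A
\emph{stable disk} means a $J$-holomorphic stable map of genus zero with one
boundary component, which is mapped to $L$.

\begin{conds}\label{cond:graded}
Every stable disk has Maslov index either $0$ or smaller than $-n$.
\end{conds}

Under this condition only the classes of Maslov index zero contribute to the
unital filtered $A_\infty$ structure $\{\m^{\rm can}_{k,\beta}\}$ on
$H(L;\Lambda_0)$, for degree reasons. So this structure is $\Z$-graded. By
\cite[Theorem 1.2 and Section 13]{Fu}, for $x\in H^1(L;\Lambda_0)$ the
element $\m^{\rm can}(e^x)$ is the value at $y=e^x$ of the series
\begin{equation}\label{eq:Q}
Q=\sum_\beta T^{\omega(\beta)}y^{\partial\beta}\,\m^{\rm can}_{0,\beta}
\ \in\ H^2(L;\C)\otimes\Lambda\langle H_1(L;\Z)\rangle .
\end{equation}

\begin{defn}\label{defn:MC}
The \emph{obstruction ideal} is the ideal generated by the components of $Q$.
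The \emph{Maurer--Cartan space} $\MC(X,L)$ is the closed analytic subspace of
${\rm Sp}\,\Lambda\langle H_1(L;\Z)\rangle$ which it defines.
\end{defn}

The points of $\MC(X,L)$ are the rank one local systems together with a
bounding cochain of degree one. The space may be non-reduced. Up to
isomorphism it is independent of the auxiliary choices. We consider two kinds
of pairs.

\begin{defn}
A pair $(X,L)$ as in Situation \ref{situ:pair} is a \emph{special Stein pair}
if $X$ is Stein and has a nowhere vanishing holomorphic $n$-form whose
restriction to $L$ is real. It is a \emph{projective pair} if $X$ is a
projective manifold and Condition \ref{cond:graded} holds.
\end{defn}

In a special Stein pair $L$ is special Lagrangian and its Maslov class
vanishes. In particular Condition \ref{cond:graded} holds. Our main result is
the following.

\begin{thm}\label{thm:murphy}
Let $Z$ be an affine scheme of finite type over $\Q$. Then there exist an
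integer $d$, an affine open subscheme $Z'\subset Z\times\mathbb A^d$ which
surjects onto $Z$, and a special Stein pair $(X,L)$, such that
$$
\MC(X,L)\cong (Z'_\C)^{\rm an}
$$
as rigid analytic spaces. We may take $L$ to be a torus. Alternatively, we
may take $L$ to be of dimension $4$. The same statements hold with a
projective pair in place of a special Stein pair.
\end{thm}

Passing to completed local rings, we obtain:

\begin{cor}
For any $f_1,\dots,f_r\in\Q[x_1,\dots,x_k]$ vanishing at the origin there is
a special Lagrangian torus whose Maurer--Cartan space has a point with
completed local ring $\Lambda[[x_1,\dots,x_{k+d}]]/(f_1,\dots,f_r)$ for some
$d$.
\end{cor}

We next state the realization theorem. Let $S^1\subset\C$ be the unit circle,
$T^k=(S^1)^k$, and $D(r)=\{w\in\C\mid |w|\le r\}$.

\begin{shitu}\label{situ:link}
$L$ is a closed connected spin manifold of dimension $n\ge3$ such that
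$H_1(L;\Z)$ is free. We are given orientation preserving embeddings
$$
e_j:S^1\times D(3)\times T^{n-3}\to L,\qquad j=1,\dots,\nu,
$$
with disjoint images. We put $N_j=e_j(S^1\times\{0\}\times T^{n-3})$ and
$L^\circ=L\setminus\bigcup_jN_j$. The \emph{meridian}
$m_j\in H_1(L^\circ;\Z)$ is the class of
$e_j(\{1\}\times\partial D(1/2)\times\{1\})$. The \emph{longitude}
$l_j\in H_1(L^\circ;\Z)$ is the class of
$e_j(S^1\times\{-\sqrt{-1}/2\}\times\{1\})$. $\diamond$
\end{shitu}

For $n=3$ these data are an arbitrary framed oriented link in $L$.

\begin{thm}\label{thm:real}
In Situation \ref{situ:link} there exists a special Stein pair $(X_0,L)$ with
the following properties.
\begin{enumerate}
\item Each circle $e_j(S^1\times\{0\}\times\{q\})$ bounds an embedded
holomorphic disk of area $1$. Every non-constant stable disk is a cover of
one of these disks.
\item There is an isomorphism
\begin{equation}\label{eq:gluing}
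\MC(X_0,L)\cong{\rm Sp}\,
\frac{\Lambda\langle H_1(L^\circ;\Z)\rangle}
{\bigl(\,y^{m_j}-1-\epsilon_jT\,y^{l_j}\ ;\ j=1,\dots,\nu\,\bigr)} .
\end{equation}
Here the sign $\epsilon_j\in\{\pm1\}$ depends only on the pull-back of the
spin structure by $e_j$.
\end{enumerate}
There also exists a projective pair $(X,L)$ whose Maurer--Cartan space is
given by \eqref{eq:gluing}.
\end{thm}

\begin{rem}
Two limitations should be noted. The K\"ahler metric of $X_0$ is not claimed
to be Ricci flat. The projective manifold $X$ is not Calabi--Yau, and we do
not obtain Theorem \ref{thm:murphy} for closed Calabi--Yau manifolds.
\end{rem}

\section{The filtered $A_\infty$ algebra: Review}\label{sec:review}

We use the de Rham version of the theory, in the form compatible with
forgetting boundary marked points, which is established in \cite{Fu}. See
\cite{FOOO2,FOOO3} for Kuranishi structures and their perturbations. In
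\cite{Fu} the ambient manifold is compact or convex at infinity. This
hypothesis serves to keep stable disks in a compact set. In a Stein manifold
this follows from the maximum principle, and we never vary $J$.

Suppose we are in Situation \ref{situ:pair} and fix $E>0$. A \emph{choice of
level $E$} means a system of Kuranishi structures and continuous families of
multisections on the moduli spaces $\mathcal M_{k+1}(\beta)$ with
$\omega(\beta)<E$, as constructed in \cite[Sections 2--5]{Fu}. For
$\beta\ne0$ it defines operators of degree $2-k-\mu(\beta)$ on the de Rham
complex $\Omega(L)$ by
\begin{equation}\label{eq:corr}
\m_{k,\beta}(h_1,\dots,h_k)
=\pm({\rm ev}_0)_!({\rm ev}_1^*h_1\wedge\dots\wedge{\rm ev}_k^*h_k).
\end{equation}
For $\beta=0$ one puts $\m_{1,0}=\pm d$, $\m_{2,0}=\pm\wedge$, and
$\m_{k,0}=0$ otherwise.

\begin{thm}[{\cite[Sections 7 and 13]{Fu}}]\label{thm:Ainf}
These operators satisfy the $A_\infty$ relation in each class $\beta$ with
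$\omega(\beta)<E$, and the function $1$ is a strict unit. For $\beta\neq0$
and a closed $1$-form $a$ we have
\begin{equation}\label{eq:divisor}
\m_{k,\beta}(a,\dots,a)=\frac1{k!}\Bigl(\int_{\partial\beta}a\Bigr)^k\,
\m_{0,\beta}.
\end{equation}
\end{thm}

We also need three properties which are read off from the construction.

\begin{lem}\label{lem:local}
Let $\delta>0$. If the Kuranishi neighborhoods and the perturbations are
taken sufficiently small, the following holds.
\begin{enumerate}
\item {\bf (Locality)} Let $\beta\ne0$ and $p\in L$. Consider the stable
disks of class $\beta$ whose boundaries pass within distance $\delta$ of $p$.
The value of $\m_{k,\beta}(h_1,\dots,h_k)$ at $p$ depends only on the
restrictions of the $h_i$ to the $\delta$-neighborhoods of these boundaries.
It is zero if there is no such stable disk.
\item {\bf (Regular disks)} Let $\mu(\beta)=2$, and let $U\subset L$ be a
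given connected open set. Suppose ${\rm ev}_0^{-1}(U)\subset\mathcal
M_1(\beta)$ consists of Fredholm regular disks with smooth domain and is
mapped homeomorphically onto $U$. Then $\m_{0,\beta}=\pm1$ at the points
whose $\delta$-neighborhoods lie in $U$. The sign is the degree of
${\rm ev}_0$ over $U$.
\item {\bf (Transport)} Let $(X',L')$ be another pair. Suppose we are given a
biholomorphic map between open sets $O'\subset X'$ and $O\subset X$ which
identifies $L'\cap O'$ with $L\cap O$ as spin manifolds. Suppose that the
non-constant stable disks with image in $O'$, respectively in $O$, form open
and closed subsets of the moduli spaces. Then a choice for $(X',L')$ induces
a choice on the corresponding subsets for $(X,L)$, with the same
contributions to \eqref{eq:corr}.
\end{enumerate}
\end{lem}

\begin{proof}
A Kuranishi neighborhood of a stable disk $\mathbf p$ consists of the maps
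$u$ near $\mathbf p$ for which $\overline\partial u$ lies in a finite
dimensional obstruction space; see \cite[Section 6]{FOOO2} and
\cite[Section 2]{Fu}. It can be taken to consist of maps arbitrarily
$C^0$-close to $\mathbf p$. Only the finitely many compact spaces
$\mathcal M_1(\beta)$ matter here, since the data on $\mathcal
M_{k+1}(\beta)$ are pulled back from them. Thus (1) follows from
\eqref{eq:corr}.

In (2), the moduli space has no boundary over $U$ and is cut out
transversally there. By Stokes' theorem the function $({\rm ev}_0)_!1$ is
locally constant there and does not depend on the small perturbation. It is
therefore the degree of the unperturbed map.

For (3), note that the obstruction spaces, the local transversals, the
Kuranishi neighborhoods, their orientations and the perturbations involve
only $J$, $L$, the spin structure and auxiliary metrics near the images of
the stable disks. The compatibility conditions relate a stable disk only to
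its components and to the result of forgetting marked points. The symplectic
form enters only through the bound $E$.
\end{proof}

Now assume Condition \ref{cond:graded}. Let $\cR$ be the ring of the formal
sums $\sum a_\beta T^{\omega(\beta)}y^{\partial\beta}$ with $a_\beta\in\C$,
where $\beta$ runs over the monoid generated by the classes of stable disks
of Maslov index zero. It is a complete local subring of
$\Lambda\langle H_1(L;\Z)\rangle$. We denote its maximal ideal by $\fn$, and
by $\cR_{\ge E}$ the ideal spanned by the terms with $\omega(\beta)\ge E$.
The quotient $\cR/\cR_{\ge E}$ is finite dimensional. An element
$c\in H^1(L;\C)\otimes\fn$ defines an automorphism
$$
\psi_c(y^\gamma)=y^\gamma e^{\langle c,\gamma\rangle}
$$
of $\Lambda\langle H_1(L;\Z)\rangle$ which preserves $\cR$. We call it a
\emph{coordinate change}. The coordinate changes form a group. Let
$\fa\subset\cR$ be the ideal generated by the components of \eqref{eq:Q}.

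Given a choice of level $E$, we put
$\m_k=\sum_{\mu(\beta)=0}T^{\omega(\beta)}y^{\partial\beta}\m_{k,\beta}$.
Let $Q_E\in H^2(L;\C)\otimes\cR/\cR_{\ge E}$ be the curvature of the
canonical model of this structure. We regard it as a harmonic form. Let
$\fa_E\subset\cR/\cR_{\ge E}$ be the ideal generated by its components.

\begin{thm}[{\cite[Sections 8--13]{Fu}}; see also {\cite{Tu,Yu1}}]
\label{thm:inv}
For every choice of level $E$ the following holds.
\begin{enumerate}
\item There exists $b\in\Omega^1(L)\otimes\fn/\cR_{\ge E}$ with
$\m(e^b)\equiv Q_E\mod\fn\,\fa_E$.
\item A coordinate change takes $\fa_E$ to the image of $\fa$ in
$\cR/\cR_{\ge E}$.
\end{enumerate}
\end{thm}

We indicate how these statements are contained in the cited work. Let
$\mathfrak f$ be the homomorphism from the canonical model to $\Omega(L)$.
Item (1) is the relation $\m(e^{\mathfrak f_0})=\mathfrak f_1(Q_E)$, where
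$\mathfrak f_1$ is the inclusion of harmonic forms modulo $\fn$. For (2), the
canonical model of level $E$ is isomorphic to the truncation of the full one.
The isomorphism $\mathfrak g$ comes from a pseudo-isotopy with constant $J$
and satisfies the analogue of \eqref{eq:divisor}. Then $c=\mathfrak g_0$
gives the coordinate change, and the invertible matrix $\mathfrak g_1$
relates the two curvatures. Classes with $\mu(\beta)<-n$ contribute to none
of these terms, for degree reasons.

\section{The local model and its multiple covers}\label{sec:local}

\subsection{The model}

Let $Y=\C^3\times(\C^*)^{n-3}$, with coordinates $(z,w,\zeta,q)$. We put
$$
x_1=\frac{w+z\zeta}2,\qquad x_2=\frac{w-z\zeta}{2\sqrt{-1}},
$$
so that $w=x_1+\sqrt{-1}x_2$ and $z\zeta=x_1-\sqrt{-1}x_2$. Where $z\ne0$,
the functions $(z,x_1,x_2,q)$ are also coordinates. We write $|q|=1$ to mean
that all the components of $q$ have absolute value $1$. We define
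\begin{align*}
L_0&=\{|z|=|q|=1,\ x_1,x_2\in\R\}=\{|z|=|q|=1,\ z\zeta=\overline w\},\\
\Delta&=\{|z|\le1,\ w=\zeta=0,\ |q|=1\}.
\end{align*}
We identify $L_0$ with $S^1\times\C\times T^{n-3}$ by $(z,w,q)$. The set
$\Delta$ is a family of holomorphic disks whose boundaries sweep out
$N=S^1\times\{0\}\times T^{n-3}$. The form
$$
\Omega_0=\frac{dz}{z}\wedge dx_1\wedge dx_2\wedge
\bigwedge_i\frac{dq_i}{q_i}
$$
is a constant multiple of
$dz\wedge dw\wedge d\zeta\wedge\bigwedge_i dq_i/q_i$. So it is a holomorphic
volume form on all of $Y$. We fix a spin structure on $L_0$.

\subsection{An auxiliary torus}

Let $\Gamma\subset\C$ be a smooth convex closed curve which contains the
segment $[-2,2]$ and encloses the rectangle $(-2,2)\times(0,2)$. We put
$$
L'=\{|z|=|q|=1,\ x_1,x_2\in\Gamma\}.
$$
This torus coincides with $L_0$ near $\Delta$, and both contain
$$
B=\{|z|=|q|=1,\ x_1,x_2\in(-1,1)\}.
$$
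We extend the spin structure from $B$ to $L'$ in a fixed way.

Let $X'=\{|\zeta|<r\}\subset Y$, where $r>\max_{L'}|\zeta|$. This is a Stein
manifold. Fix a smooth function $\chi:[0,\infty)\to[0,1]$ which is $1$ on
$[0,1/4]$ and $0$ on $[1/2,\infty)$. For small $\eta>0$ the function
$$
|z|^2+|x_1|^2+|x_2|^2+\sum_i(\log|q_i|)^2+\eta\,\chi(|z|)|\zeta|^2
$$
is strictly plurisubharmonic on $X'$. Near $L'$ its K\"ahler form is a
product form in the coordinates $(z,x_1,x_2,q)$, and $L'$ is a product of
curves. So $L'$ is Lagrangian.

A class in $H_2(X',L';\Z)\cong\Z^3$ is determined by the winding numbers
$(a_1,a_2,d)$ of $(x_1,x_2,z)$ along its boundary. These numbers are
nonnegative for holomorphic disks. Using $\Omega_0$ we see that the Maslov
index is $2a_1+2a_2$. We put $\alpha=(1,0,0)$ and $\beta=(0,0,1)$.

\begin{lem}\label{lem:aux}
The functions $x_2$ and $q$ are constant on every stable disk of class
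$d\beta$ or $\alpha+d\beta$. Consider those stable disks for which
$x_2\in(-2,2)$.
\begin{enumerate}
\item Those of class $d\beta$ with $d>0$ have image in $\Delta$.
\item If $x_2<0$, the class $\alpha+d\beta$ occurs only for $d=0$. If
$x_2>0$, it occurs only for $d=0,1$.
\item In each of the three cases in {\rm(2)} the disks are smooth and
Fredholm regular, and ${\rm ev}_0$ is a homeomorphism onto the part of $L'$
where $x_2\in(-2,0)$, respectively $x_2\in(0,2)$.
\end{enumerate}
\end{lem}

\begin{proof}
There are no holomorphic spheres in $X'$. A holomorphic function on the disk
with boundary values in a simple closed curve is constant if its winding
number is $0$. It is a Riemann map if its winding number is $1$. This gives
the first assertion. On each component, $z$ is a Blaschke product which
divides $x_1-\sqrt{-1}x_2$.

Suppose $x_1$ is constant and $z$ is not. Then $x_1=\sqrt{-1}x_2\in\Gamma$.
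For $x_2\in(-2,2)$ this forces $x_1=x_2=0$, and hence $w=\zeta=0$. This
proves (1). It also shows that for $x_2\ne0$ an element of
$\mathcal M_1(\alpha+d\beta)$ has a single component. On that component
$x_1-\sqrt{-1}x_2$ has no zero if $x_2<0$, and one simple zero if $x_2>0$.
This proves (2). In each case, after parametrizing the disk by $x_1$, the
function $z$ is determined up to a unimodular constant. So exactly one marked
disk passes through each point.

For $d=0$ we use the coordinates $(z,x_1,x_2,q)$. The linearized operator is
a direct sum of one-dimensional Riemann--Hilbert problems of Maslov indices
$0$ and $2$. For $d=1$ the function $\zeta$ has no zero, and we use the
coordinates $(\zeta,x_1,x_2,q)$. The condition $|z|=1$ becomes
$|\zeta|=|x_1-\sqrt{-1}x_2|$. So the linearized operator is triangular, with
diagonal terms of Maslov indices $0$ and $2$. It is surjective in both cases.
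\end{proof}

\subsection{The contribution of the multiple covers}

Fix a positive integer $E$. We take a choice for $(X',L')$ of level larger
than the area of $\alpha+E\beta$, for which Lemma \ref{lem:local} holds with
a very small $\delta$. By Lemma \ref{lem:aux} (1), the stable disks with
image in $\Delta$ form an open and closed subset of
$\mathcal M_{k+1}(d\beta)$. Let $\m^{\rm loc}_{k,d}$ be its contribution to
$\m_{k,d\beta}$. The output of $\m^{\rm loc}_{k,d}$ is supported in
$\{|w|<1/4\}\subset B$, and depends only on the restrictions of the inputs to
this set.

Let $R$ be a finite dimensional local $\C$-algebra whose maximal ideal
$\fn_R$ satisfies $\fn_R^E=0$, and let $t\in\fn_R$. For
$b\in\Omega^1(B)\otimes\fn_R$ we put
\begin{equation}\label{eq:Theta}
\Theta_t(b)=\pm\sum_{d\ge1}\sum_{k\ge0}t^d\,\m^{\rm loc}_{k,d}(b,\dots,b).
\end{equation}
Note that $b\wedge b=0$. We choose the sign so that the Maurer--Cartan
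equation on $B$ reads $db=\Theta_t(b)$. Let $m,l\subset B$ be the meridian
and the longitude, as in Situation \ref{situ:link}.

\begin{prop}\label{prop:cover}
There is a sign $\epsilon$, depending only on the spin structure of $L_0$,
such that every solution of $db=\Theta_t(b)$ satisfies
$$
\exp\int_mb=1+\epsilon\,t\exp\int_lb .
$$
\end{prop}

\begin{proof}
We first extend $b$ to $L'$. The form $b$ is closed on $B\cap\{|w|\ge1/4\}$.
So its restrictions to $B\cap\{x_1>1/2\}$ and to $B\cap\{x_1<-1/2\}$ define
the same class in $H^1(N;R)$. Hence the restriction of $b$ to
$B\cap\{|x_1|\le3/4\}$ extends to the strip $L'\cap\{x_2\in(-1,1)\}$ as a
form which is closed outside $B\cap\{|w|<1/4\}$. We multiply this form by a
cutoff function of $x_2$ which is $1$ on $[-7/8,7/8]$. The result is a form
on $L'$, which we again denote by $b$.

Put $\m^{(0)}_k=\sum_{d\ge0}t^d\m_{k,d\beta}$ and
$\m^{(1)}_k=\sum_{d\ge0}t^d\m_{k,\alpha+d\beta}$. Then $\m^{(0)}(e^b)=0$
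where $x_2\in(-7/8,7/8)$. The element $P=\m^{(1)}(e^b)$ is an $R$-valued
function on $L'$. Since winding numbers are nonnegative, the $A_\infty$
relations in the classes $\alpha+d\beta$ give
$$
\m^{(0)}(e^b,P,e^b)+\m^{(1)}\bigl(e^b,\m^{(0)}(e^b),e^b\bigr)=0 .
$$
Here $e^b$ stands for an arbitrary number of inputs $b$. By locality and the
constancy of $x_2$ on stable disks, the second term vanishes on
$S=L'\cap\{x_2\in(-3/4,3/4)\}$. We also have
$\m_{2,0}(b,P)+\m_{2,0}(P,b)=0$. Therefore
\begin{equation}\label{eq:Pclosed}
\pm dP+\sum_{d\ge1}t^d\,\m^{\rm loc}_{d}(e^b,P,e^b)=0\qquad\text{on }S.
\end{equation}

We claim that $P$ is constant on $S$. Suppose $P-P_0\equiv0\mod\fn_R^i$ on
$S$ for a constant $P_0\in R$. Since $1$ is a strict unit, \eqref{eq:Pclosed}
also holds for $P-P_0$. Hence $dP\equiv0\mod\fn_R^{i+1}$. As $S$ is
connected, the claim follows by induction on $i$.

We now evaluate $P$ at $x_2=\pm1/2$. Near each of these two levels $b$ is
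closed, and so agrees there with a closed form defined on all of $L'$. Let
$A_\pm$ be the integral of $b$ over the loop
$\{z=q=1,\ x_1\in\Gamma,\ x_2=\pm1/2\}$, with $\Gamma$ oriented
counterclockwise. By \eqref{eq:divisor}, Lemma \ref{lem:local} (1)(2) and
Lemma \ref{lem:aux}, we have
\begin{align*}
P|_{x_2=-1/2}&=\epsilon_-e^{A_-},\\
P|_{x_2=1/2}&=e^{A_+}\Bigl(\epsilon_++\epsilon_+'\,t\exp\int_lb\Bigr).
\end{align*}
The signs $\epsilon_-,\epsilon_+,\epsilon_+'$ are the degrees of the three
homeomorphisms in Lemma \ref{lem:aux} (3). The two values of $P$ are equal.
Reducing modulo $\fn_R$ gives $\epsilon_-=\epsilon_+$. By Stokes' theorem
$A_--A_+=\int_mb$. The proposition follows with
$\epsilon=\epsilon_+\epsilon_+'$.
\end{proof}

\section{Construction of the ambient manifold 1: the Stein case}
\label{sec:stein}

In this section we prove Theorem \ref{thm:real} (1). We put
$dd^c=\frac{\sqrt{-1}}{2\pi}\partial\overline\partial$.

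\subsection{Attaching the disks}

We give $L$ a real analytic structure and a real analytic volume form $v$.
After a small isotopy we may assume that the $e_j$ are real analytic. Regard
$e_j$ as a map from $L_0\cap\{|w|\le3\}$, and write $e_j^*v=h\,v_0$, where
$v_0$ is the standard volume form of $S^1\times\C\times T^{n-3}$. We replace
the coordinate $x_1$ by $\int_0^{x_1}h\,dx_1$ near $N$, and then rescale $w$
by a positive constant. This does not change $N_j$, $m_j$, $l_j$ or the
pulled back spin structure. So we may assume that $h$ is constant.

Let $U$ be a complexification of $L$, so small that $v$ extends to a
holomorphic volume form $\Omega$ on $U$. Let $\tau$ be the distance to $L_0$
in $Y$. For small $\delta_0>0$ each $e_j$ extends to a holomorphic embedding
of a neighborhood of $\{|w|\le2,\ \tau\le2\delta_0\}\subset Y$ into $U$. We
may assume that the images are disjoint, that $e_j^{-1}(L)\subset L_0$, and
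that $e_j^*\Omega$ is a constant multiple of $\Omega_0$.

Remove from $U$ the compact sets
$e_j(\{|w|\le1,\ \delta_0\le\tau\le2\delta_0\})$, which do not meet $L$. For
each $j$ take a copy $V_j$ of $\{|w|<1\}\subset Y$, and attach it to $U$ by
$e_j$ along $\{|w|<1,\ \tau<\delta_0\}$. The graph of the attaching map is
closed in $V_j\times U$, because the points with $\tau=\delta_0$ have been
removed from $U$. So the result $W$ is Hausdorff. It is a complex manifold,
and $\Omega$ extends to a holomorphic volume form on $W$. Let
$\Delta_j\subset V_j$ be the copy of $\Delta$, and put
$$
K=L\cup\Delta_1\cup\dots\cup\Delta_\nu\subset W .
$$

Let $\rho_L$ be the square of the distance to $L$ for some Riemannian metric.
We will use the following fact twice. Since $L$ is totally real, the Levi
form of $\rho_L$ is positive along $L$. Moreover, if a function vanishes to
second order along $L$, then multiplying it by a smooth function $g$
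multiplies its Levi form along $L$ by $g$.

\begin{lem}\label{lem:psh}
There is a continuous plurisubharmonic function $\rho\ge0$ on a neighborhood
of $K$ whose zero set is $K$.
\end{lem}

\begin{proof}
On $V_j$ consider the three functions
\begin{align*}
u_1&=|z\zeta-\overline w|^2=|z\zeta|^2+|w|^2-2\,{\rm Re}(zw\zeta),\\
u_2&=|z|^2-1,\\
u_3&=|\zeta|^2+|w|^2-2\,{\rm Re}(zw\zeta)=u_1-u_2|\zeta|^2 .
\end{align*}
They are plurisubharmonic. Hence so is
$$
\rho_j=u_1+\max(u_2,0)^2+\max(u_3,0)^2+\sum_i(\log|q_i|)^2 .
$$
We have $\rho_j=0$ if and only if $|q|=1$, $z\zeta=\overline w$, $u_2\le0$
and $u_2|\zeta|^2\ge0$. The last two conditions mean that either $|z|=1$, or
$|z|<1$ and $\zeta=0$. So the zero set of $\rho_j$ is $K\cap V_j$.

If $u_2<0$ then $u_3\ge|u_2||\zeta|^2$. On $L$ we have $|\zeta|=|w|$.
Therefore, near the compact set $L\cap\{1/5\le|w|\le4/5\}$, the function
$\rho_j$ is comparable to $u_1+u_2^2+\sum(\log|q_i|)^2$, and hence to
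$\rho_L$. Choose $0<c<C$ such that $c\rho_L\le\rho_j\le C\rho_L$ there for
all $j$. Let $g$ be a positive smooth function near $L$ which equals $c$ on
the sets $V_j\cap\{|w|\le2/5\}$ and equals $C$ outside the sets
$V_j\cap\{|w|<3/5\}$. Then $g\rho_L$ is plurisubharmonic near $L$. On a small
neighborhood of $K$ we put
$$
\rho=\begin{cases}
\rho_j&\text{on }V_j\cap\{|w|<2/5\},\\
\max(\rho_j,g\rho_L)&\text{on }V_j\cap\{1/5<|w|<4/5\},\\
g\rho_L&\text{outside }\bigcup_jV_j\cap\{|w|\le3/5\}.
\end{cases}
$$
These definitions agree on the overlaps.
\end{proof}

\subsection{The K\"ahler form}

Let $D$ be the divisor which is given near $K$ by $\{z=0\}$ in each $V_j$. On
$V_j\setminus D$ we put
$$
\Phi_j=|z|^2-1-\log|z|^2+|z\zeta-\overline w|^2+\sum_i(\log|q_i|)^2
+\chi(|z|)|\zeta|^2 .
$$
It vanishes to second order along $L$, and its Levi form is positive there.
Along $\Delta_j$ the Levi form of $\Phi_j+\log|z|^2$ is
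$$
|dz|^2+|dw|^2+\bigl(|z|^2+\chi(|z|)\bigr)|d\zeta|^2
+\frac12\sum_i|dq_i/q_i|^2,
$$
which is also positive. Let $\chi_j=\chi(|w|)$ on $V_j$, extended by zero. We
define, near $K$,
$$
\Phi=\sum_j\chi_j\Phi_j+\Bigl(1-\sum_j\chi_j\Bigr)\rho_L,\qquad
\omega=dd^c\Phi .
$$
The form $\omega$ extends smoothly across $D$. It is the curvature of the
metric on $\mathcal O(D)$ for which the canonical section has squared norm
$e^{-\Phi}$. It is positive along $K$, and hence near $K$. Since $d\Phi=0$
along $L$, the submanifold $L$ is Lagrangian. Each disk of $\Delta_j$ has
area $\int_{|z|\le1}dd^c|z|^2=1$.

\begin{proof}[Proof of Theorem \ref{thm:real} (1)]
Take a compact neighborhood of $K$ on which $\rho$ is defined and $\omega$ is
K\"ahler. Let $\varepsilon>0$ be smaller than the minimum of $\rho$ on its
boundary. Let $X_0$ be the component of $\{\rho<\varepsilon\}$ which contains
$K$.

We show that $X_0$ is Stein if $\varepsilon$ is small. Let $\chi_j'$ be a
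cutoff function of $|w|$ on $V_j$ which is $1$ for $|w|\le0.85$ and $0$ for
$|w|\ge0.95$. Put
$$
\varphi=\sum_j\chi_j'\Bigl(|z|^2+|w|^2+|\zeta|^2+\sum_i|q_i|^2\Bigr)+C'\rho .
$$
The first term is strictly plurisubharmonic on $V_j\cap\{|w|<0.85\}$. Near
the rest of $K$ the function $\rho=C\rho_L$ is smooth and strictly
plurisubharmonic. So $\varphi$ is strictly plurisubharmonic near $K$ for
large $C'$. Then $\varphi+(\varepsilon-\rho)^{-1}$ is a continuous strictly
plurisubharmonic exhaustion function of $X_0$, and $X_0$ is Stein by
\cite{Na}. Since $\Omega|_L=v$, the pair $(X_0,L)$ is a special Stein pair.

Let $u$ be a non-constant holomorphic disk in $X_0$ with boundary in $L$. The
function $\rho\circ u$ is subharmonic and vanishes on the boundary. So the
image of $u$ lies in $K$. It does not lie in $L$, which is totally real.
Hence $u$ maps a nonempty open set into some $\Delta_j$, and there
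$w=\zeta=0$ and $q$ is locally constant. By the identity theorem the whole
image lies in one disk of $\Delta_j$. The disks of the $\Delta_j$ are
pairwise disjoint, and there are no holomorphic spheres. So every stable disk
covers a single one of them.
\end{proof}

\section{Construction of the ambient manifold 2: the projective case}
\label{sec:proj}

We use the following theorem of Demailly, Lempert and Shiffman, which refines
a theorem of Stout.

\begin{thm}[{\cite[Theorem 1.8]{DLS}}]\label{thm:DLS}
Let $\mathcal E$ be a holomorphic vector bundle on an $n$-dimensional Stein
manifold, and let $G$ be a relatively compact Runge open subset. Then there
exist an $n$-dimensional projective manifold $M$, an ample divisor
$H\subset M$, and a holomorphic embedding of $G$ as a Runge open subset of
the affine manifold $M\setminus H$, such that $\mathcal E|_G$ is the
restriction of an algebraic vector bundle on $M$.
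\end{thm}

\begin{prop}\label{prop:proj}
There is a projective manifold $X$ which contains a neighborhood of
$K\subset X_0$, and a K\"ahler form on $X$ equal to $\omega$ near $K$, with
the following property. Every stable disk in $X$ with boundary in $L$ either
has image in $K$ or has Maslov index smaller than $-n$.
\end{prop}

\begin{proof}
On a Stein manifold the holomorphically convex hull of a compact set equals
its plurisubharmonic hull. So $K=\rho^{-1}(0)$ is holomorphically convex in
$X_0$. We apply Theorem \ref{thm:DLS} to $\mathcal E=\mathcal O(D)$ and a
connected Runge neighborhood $G$ of $K$. Then $K$ is holomorphically convex
in $M\setminus H$. Fix an open set $O$ with $K\subset O\Subset G$.

\smallskip
\noindent(Step 1) Let $s$ be the canonical section of $\mathcal O(H)$. We
construct a smooth metric on $\mathcal O(H)$ such that $|s|=1$ near $K$, and
whose curvature $\theta$ is semipositive on $M$ and positive on
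$M\setminus O$.

By \cite[Theorem 5.1.6]{Ho} there is a smooth strictly plurisubharmonic
function $p$ on $M\setminus H$ which is negative on $K$ and positive outside
$O$. Let $p_0=-\log|s|_0^2$ for a metric $|\cdot|_0$ of positive curvature.
After adding a constant we have $p_0<-1$ on $O$. After scaling $p$ we have
$|p|<1/2$ on the compact set $\{p_0\le2\}$. Let $p_1$ be a regularized
maximum of $p$ and $p_0$ on $\{p_0<2\}$, and let $p_1=p_0$ on $\{p_0>1\}$.
Then $p_1$ is strictly plurisubharmonic, negative on $K$, and positive
outside $O$. Take a smooth convex function $f$ with $f=0$ on $(-\infty,0]$,
$f'>0$ on $(0,\infty)$, and $f(a)=a-1$ for $a\ge2$. The metric given by
$|s|^2=e^{-f\circ p_1}$ has the required properties.

\smallskip
\noindent(Step 2) Choose a metric on the extension of $\mathcal O(D)$ whose
curvature $\widetilde\omega$ equals $\omega$ on $O$. Choose a metric on the
canonical bundle $\mathcal K_M$ with $|\Omega|=1$ on $O$, and let $\kappa$ be
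its curvature. Then $\kappa=0$ on $O$. Since $\theta>0$ on the compact set
$M\setminus O$, there is an integer $k>n$ such that
\begin{equation}\label{eq:positive}
\widetilde\omega+k\theta>0,\qquad \kappa+k\theta\ge\tfrac k2\,\theta
\end{equation}
on $M$, and such that $\mathcal O(2kH)$ is very ample.

By Bertini's theorem there is a section $\sigma$ of $\mathcal O(2kH)$ which
vanishes transversally and satisfies $|\sigma/s^{2k}-1|<1/2$ on
$\overline O$. Let
$$
\pi:X=\{\xi\in\mathcal O(kH)\mid\xi^2=\sigma\}\to M
$$
be the associated double cover. It is a projective manifold. The set
$\pi^{-1}(O)$ consists of two copies of $O$. We identify $O$ with the copy on
which $\xi/s^k$ is the principal square root of $\sigma/s^{2k}$.

The form $\pi^*(\widetilde\omega+k\theta)$ is semipositive. It degenerates
only in the direction $\ker d\pi$ along $\{\xi=0\}$, where $dd^c|\xi|^2$ is
positive. We add a small multiple of $dd^c$ of a function which is supported
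near $\{\xi=0\}$ and equals $|\xi|^2$ near that set. This gives a K\"ahler
form on $X$ which equals $\omega$ near $K$.

\smallskip
\noindent(Step 3) We have $\mathcal K_X\cong\pi^*(\mathcal
K_M\otimes\mathcal O(kH))$, and this isomorphism takes $\pi^*\Omega$ to
$\Omega\otimes\xi$. Along $L$ the latter trivialization is homotopic to
$\Omega\otimes s^k$. The sections $\Omega$ and $s$ are parallel near $L$.
Hence for every $\beta\in H_2(X,L;\Z)$ the number $\int_\beta\pi^*\theta$ is
an integer, and
$$
\mu(\beta)=-2\int_\beta\pi^*(\kappa+k\theta).
$$

Let $u$ be a stable disk of class $\beta$. If its image lies in
$\pi^{-1}(O)$, then it lies in $O\subset X_0$ by connectedness, and hence in
$K$. Otherwise a non-constant component of $\pi\circ u$ meets the open set
where $\theta$ is positive. Then $\int_\beta\pi^*\theta\ge1$, and
\eqref{eq:positive} gives $\mu(\beta)\le-k<-n$.
\end{proof}

In particular $(X,L)$ is a projective pair.

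\section{Calculation of the obstruction ideal}\label{sec:calc}

In this section we complete the proof of Theorem \ref{thm:real}. Let
$\gamma_j\in H_1(L;\Z)$ be the image of $l_j$, and put $t_j=Ty^{\gamma_j}$.
For both $(X_0,L)$ and $(X,L)$, the ring $\cR$ of Section \ref{sec:review} is
topologically generated by $t_1,\dots,t_\nu$. Thus $\cR_{\ge E}=\fn^E$ for
each positive integer $E$. Let $\epsilon_j$ be the sign of Proposition
\ref{prop:cover} for the spin structure pulled back by $e_j$.

We have an exact sequence
\begin{equation}\label{eq:exact}
H_2(L;\Z)\to\Z^\nu\to H_1(L^\circ;\Z)\to H_1(L;\Z)\to0 .
\end{equation}
The first map is $A\mapsto(N_j\cdot A)_j$, where $N_j$ is co-oriented by the
coordinate $w$. The second map sends the standard basis to the meridians. We
choose loops, disjoint from the images of the $e_j$, which form a basis of
$H_1(L;\Z)$. They define a splitting $\gamma\mapsto\widehat\gamma$ of the
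last map. We choose integers $\ell_{jk}$ such that
$$
l_j=\widehat\gamma_j+\sum_k\ell_{jk}m_k\qquad\text{in }H_1(L^\circ;\Z).
$$
By successive approximation, the equations
\begin{equation}\label{eq:phi}
e^{\phi_j}=1+\epsilon_jt_j\exp\Bigl(\sum_k\ell_{jk}\phi_k\Bigr),
\qquad j=1,\dots,\nu,
\end{equation}
have a unique solution with $\phi_j\in\fn$. Let $\mathfrak b\subset\cR$ be
the ideal generated by the elements
$$
F_A=\sum_j(N_j\cdot A)\,\phi_j,\qquad A\in H_2(L;\Z).
$$

\begin{lem}\label{lem:modE}
For each positive integer $E$ there is a choice of level $E$ for $(X_0,L)$
and a coordinate change $\psi$, such that $\fa_E$ is the image of
$\psi(\mathfrak b)$ in $\cR/\fn^E$.
\end{lem}

\begin{proof}
By Theorem \ref{thm:real} (1), the moduli spaces of non-constant stable disks
of $(X_0,L)$ are the disjoint unions, over $j$, of copies of the moduli
spaces of stable disks with image in $\Delta$. We use Lemma \ref{lem:local}
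(3) to transport the choice made in Section \ref{sec:local} to each copy. For
$b\in\Omega^1(L)\otimes\fn$ we then have
$$
\pm\m(e^b)=db-\sum_j\Theta_j(b)\mod\fn^E .
$$
Here $\Theta_j$ is the operator \eqref{eq:Theta} with $t=t_j$, in the chart
$e_j$.

Let $b$ be as in Theorem \ref{thm:inv} (1). We work over the quotient $R$ of
$\cR/\fn^E$ by $\fn\,\fa_E$. Let $I\subset R$ be the image of $\fa_E$, so
that $\fn I=0$. Then
\begin{equation}\label{eq:source}
db-\sum_j\Theta_j(b)=\pm Q_E,
\end{equation}
and the right hand side is a closed form with coefficients in $I$. The forms
$\Theta_j(b)$ have disjoint supports, so each of them is closed. Let
$f_j\in\fn R$ be the integral of $\Theta_j(b)$ over a normal disk of $N_j$.
By the Thom isomorphism,
\begin{equation}\label{eq:class}
\mp\int_AQ_E=\sum_j(N_j\cdot A)\,f_j\qquad\text{for all }A\in H_2(L;\Z).
\end{equation}

We calculate $f_j$. On the parallel copy $e_j(\{w=1/2\})$ of $N_j$, equation
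\eqref{eq:source} shows that $Q_E$ is exact. This copy is a deformation
retract of $e_j(B)$. So the right hand side of \eqref{eq:source} equals $da$
on $e_j(B)$, for a $1$-form $a$ with coefficients in $I$. Since $t_jI=0$, we
have $\Theta_j(b-a)=\Theta_j(b)$. Hence $d(b-a)=\Theta_j(b-a)$ on $e_j(B)$,
and the integral of $b-a$ over the meridian is $f_j$. Proposition
\ref{prop:cover} and $t_jI=0$ give
\begin{equation}\label{eq:fj}
e^{f_j}=1+\epsilon_jt_j\exp\int_{l_j}b .
\end{equation}

Let $c\in H^1(L;\C)\otimes\fn$ be a lift of the class whose periods are the
integrals of $b$ over the chosen basis loops. Modulo $I$, the form $b$ is
closed outside the sets $e_j(\{|w|<1/4\})$, and its integral over $m_k$ is
$f_k$. Therefore
$$
\int_{l_j}b\equiv\langle c,\gamma_j\rangle+\sum_k\ell_{jk}f_k\mod I .
$$
We substitute this in \eqref{eq:fj} and use $t_jI=0$ once more. We find that
$(f_j)$ solves \eqref{eq:phi} in $R$ with $t_j$ replaced by $\psi_c(t_j)$. By
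uniqueness, $f_j=\psi_c(\phi_j)$ in $R$.

Now \eqref{eq:class} shows that the elements $\psi_c(F_A)$ lie in $\fa_E$ and
generate it modulo $\fn\,\fa_E$. By Nakayama's lemma they generate $\fa_E$.
\end{proof}

\begin{prop}\label{prop:ideal}
For each of the pairs $(X_0,L)$ and $(X,L)$ there is a coordinate change
$\psi$ such that $\fa=\psi(\mathfrak b)$.
\end{prop}

\begin{proof}
For $(X_0,L)$, Lemma \ref{lem:modE} and Theorem \ref{thm:inv} (2) show that
the assertion holds modulo $\fn^E$ for every $E$. The same is true for
$(X,L)$. Indeed, by Proposition \ref{prop:proj} and Lemma \ref{lem:local}
(3), the part of Maslov index zero of a choice for $(X,L)$ is a choice for
$(X_0,L)$, and these two choices have the same $Q_E$.

It remains to let $E$ go to infinity. Let $F$ be the vector of the $F_A$,
where $A$ runs over a finite set of generators. We look for
$c\in H^1(L;\C)\otimes\fn$ and matrices $M_1,M_2$ over $\cR$ such that
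$$
Q=M_1\,\psi_c(F),\qquad\psi_c(F)=M_2\,Q .
$$
Each graded piece of $\cR$ is finite dimensional. So this is a countable
system of polynomial equations in countably many complex unknowns, and we
have just seen that every finite subsystem has a solution. The equations
therefore lie in a maximal ideal of the polynomial ring. Its residue field
has countable dimension over $\C$, and hence equals $\C$. So the whole system
has a solution.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:real}]
By Proposition \ref{prop:ideal}, the Maurer--Cartan space of either pair is
isomorphic to the subspace defined by the $F_A$. We compare this with the
right hand side of \eqref{eq:gluing}. By \eqref{eq:exact}, the algebra
appearing there is the quotient of
$\Lambda\langle H_1(L;\Z)\oplus\Z^\nu\rangle$ by the elements
$$
G_j=Y_j-1-\epsilon_jt_j\prod_kY_k^{\ell_{jk}}
\qquad\text{and}\qquad
\prod_jY_j^{N_j\cdot A}-1 ,
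$$
where $Y_j$ is the variable corresponding to $m_j$. By \eqref{eq:phi}, the
vector $(G_j)$ is obtained from the vector $(Y_j-e^{\phi_j})$ by a matrix
which is congruent to the identity modulo $T$. So the relations $G_j=0$
eliminate the variables $Y_j$, giving $Y_j=e^{\phi_j}$. The remaining
relations become $e^{F_A}-1=0$, and $e^{F_A}-1$ is a unit times $F_A$.
\end{proof}

\section{Proof of Murphy's law}\label{sec:murphy}

\subsection{Realization of multiplicative equations}

Let $g\ge2$ and $r\ge1$. We consider a system of equations in
$y=(y_1,\dots,y_g)$ of the form
\begin{equation}\label{eq:system}
\prod_{j\in I_i}\bigl(1+\epsilon T\,y^{\gamma_j}\bigr)^{n_j}=1,
\qquad i=1,\dots,r .
\end{equation}
Here $I_1\sqcup\dots\sqcup I_r=\{1,\dots,\nu\}$, each $\gamma_j\in\Z^g$ is
primitive, and $n_j=\pm1$.

\begin{prop}\label{prop:system}
Let $\Sigma$ be either $T^{g+r}$ or the connected sum of $g+r$ copies of
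$S^1\times S^2$, and let $L=\Sigma\times S^1$. Then there are data as in
Situation \ref{situ:link}, and a sign $\epsilon$, such that the space
\eqref{eq:gluing} is the subspace of
${\rm Sp}\,\Lambda\langle\Z^{g+r+1}\rangle$ defined by \eqref{eq:system}.
\end{prop}

\begin{proof}
Write $H_1(\Sigma;\Z)=\Z^g\oplus\Z^r$. Let $\lambda_i\in H^1(\Sigma;\Z)$ be
the $i$-th coordinate of the second summand. For $j\in I_i$ we construct an
embedded torus $N_j'\cong S^1\times T^{n-3}$ in $\Sigma$. It will be
co-oriented so that it is dual to $n_j\lambda_i$, and its first circle will
have class $\gamma_j$.

If $\Sigma$ is a torus, we take the linear subtorus dual to $\lambda_i$. We
parametrize it by extending the primitive vector $\gamma_j$ to a basis of its
lattice. We use the spin structure of $L$ given by an invariant framing. Its
pull-backs by orientation preserving linear maps all agree.

If $\Sigma$ is the connected sum, we use any spin structure. Take a knot of
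class $\gamma_j$ which is disjoint from the sphere dual to $\lambda_i$. Let
$N_j'$ be obtained by joining this sphere to the boundary of a tubular
neighborhood of the knot by a tube. As the second circle we take the meridian
of the knot. It bounds a compressing disk, so the spin structure of $N'_j$
restricts to the bounding one on it. As the first circle we take a longitude
of the knot. After adding the meridian if necessary, the spin structure is
bounding on this circle as well.

In both cases we put $N_j=N_j'\times\{\vartheta_j\}$, where
$0<\vartheta_1<\dots<\vartheta_\nu<2\pi$. We frame it by the normal direction
in $\Sigma$ and by the $S^1$ direction. Since $n\ge4$, we can make $e_j$
orientation preserving by reversing a circle of $T^{n-3}$. The pulled back
spin structures agree, so all the $\epsilon_j$ are equal to one sign
$\epsilon$.

We choose the basis loops for $H_1(\Sigma;\Z)$ in $\Sigma\times\{0\}$. The
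longitude $l_j$ can be moved to this level along the $S^1$ direction. The
resulting cylinder has intersection number zero with every $N_k$, because
$\langle\lambda_i,\gamma_j\rangle=0$ for all $i$. So we may take
$\ell_{jk}=0$, and then $\phi_j=\log(1+\epsilon Ty^{\gamma_j})$. For
$A\in H_2(\Sigma;\Z)$ we have $F_A=0$. For $A=a\times S^1$ we have
$$
F_A=\pm\sum_i\langle\lambda_i,a\rangle\sum_{j\in I_i}n_j\phi_j .
$$
Thus $\mathfrak b$ is generated by the logarithms of the left hand sides of
\eqref{eq:system}.
\end{proof}

\begin{exm}
Put $\mathsf t=\epsilon T$. The equation
$$
(1+\mathsf ty_1y_2)(1+\mathsf ty_1y_2^{-1})=(1+\mathsf ty_1)^2
$$
is equivalent over $\Lambda$ to $(y_2-1)^2=0$. So there is a special
Lagrangian $4$-torus whose Maurer--Cartan space is nonempty and nowhere
reduced.
\end{exm}

\subsection{Encoding of addition}

We continue to write $\mathsf t=\epsilon T$.

\begin{lem}\label{lem:add}
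Let $a,a',a''$ be variables and let $\mathsf m$ be a monomial which does not
involve $a''$. Over $\Lambda$ the two equations
\begin{align*}
(1+\mathsf ta)(1+\mathsf ta'')&=1,\\
(1+\mathsf ta)(1+\mathsf t\,\mathsf m\,a''a^{-1})(1+\mathsf ta')^{-1}&=1
\end{align*}
define the same ideal as the equations $a''=-a/(1+\mathsf ta)$ and
$a'=a-\mathsf m$.
\end{lem}

\begin{proof}
After division by the unit $\mathsf t(1+\mathsf ta)$, the first equation
becomes $a''=-a/(1+\mathsf ta)$. Given this, we have
$$
(1+\mathsf ta)(1+\mathsf t\,\mathsf m\,a''a^{-1})
=1+\mathsf ta-\mathsf t\,\mathsf m .
$$
So the second equation becomes $\mathsf t(a-\mathsf m-a')=0$.
\end{proof}

Each monomial in Lemma \ref{lem:add} has exponent $1$ in some variable, and
so has a primitive exponent vector. Thus both equations are of the form
\eqref{eq:system}. Since $-a/(1+\mathsf ta)$ is a unit of norm one, the
variable $a''$ is eliminated without imposing any condition.

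\begin{proof}[Proof of Theorem \ref{thm:murphy}]
Write $Z\subset\mathbb A^k$, with coordinates $x$. Substituting $x=y'-y''$,
with $y',y''\in\mathbb G_m^k$, we obtain a closed subscheme $Z_1$ of a torus.
It is an affine open subscheme of $Z\times\mathbb A^k$ and surjects onto $Z$.
After clearing denominators, $Z_1$ is defined by finitely many equations
$$
\sum_{h=1}^{N}\eta_h\mathsf m_h=0,
$$
where $\eta_h=\pm1$ and the $\mathsf m_h$ are monomials. Adding $1-1$ if
necessary, we may assume that there is at least one equation and that
$N\ge2$ in each.

We introduce a variable $s$. For each equation we introduce further variables
$s_1,\dots,s_{N-1}$, put $s_0=s_N=s$, and impose
$$
s_h=s_{h-1}+\eta_h\mathsf m_h,\qquad h=1,\dots,N .
$$
All the variables are invertible. These relations define the open subscheme
$Z_2\subset Z_1\times\mathbb G_m$ on which all the partial sums
$s+\eta_1\mathsf m_1+\dots+\eta_h\mathsf m_h$ are invertible. It is affine
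and surjects onto $Z_1$.

Each relation has the form $a'=a-\mathsf m$, with
$\{a,a'\}=\{s_{h-1},s_h\}$. We replace it by the two equations of Lemma
\ref{lem:add}, with a new variable $a''$. This gives a system
\eqref{eq:system} which defines $(Z_{2,\C})^{\rm an}$ for either value of
$\epsilon$. Proposition \ref{prop:system} and Theorem \ref{thm:real} now
provide a special Stein pair and a projective pair whose Maurer--Cartan
spaces are isomorphic to $(Z'_\C)^{\rm an}$, where
$Z'=Z_2\times\mathbb G_m^{r+1}$. According to the choice of $\Sigma$, the
Lagrangian submanifold is a torus or has dimension $4$.
\end{proof}

\bibliographystyle{amsalpha}
\begin{thebibliography}{FOOO3}

\bibitem[AAK]{AAK} M. Abouzaid, D. Auroux and L. Katzarkov,
{\em Lagrangian fibrations on blowups of toric varieties and mirror symmetry
for hypersurfaces}, Publ. Math. IH\'ES 123 (2016), 199--282.

\bibitem[AV]{AV} M. Aganagic and C. Vafa,
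{\em Mirror symmetry, D-branes and counting holomorphic discs},
arXiv:hep-th/0012041.

\bibitem[Au1]{Au1} D. Auroux,
{\em Mirror symmetry and T-duality in the complement of an anticanonical
divisor}, J. G\"okova Geom. Topol. 1 (2007), 51--91.

\bibitem[Au2]{Au2} D. Auroux,
{\em Holomorphic discs of negative Maslov index and extended deformations in
mirror symmetry}, arXiv:2309.13010.

\bibitem[DLS]{DLS} J.-P. Demailly, L. Lempert and B. Shiffman,
{\em Algebraic approximations of holomorphic maps from Stein domains to
projective manifolds}, Duke Math. J. 76 (1994), 333--363,
arXiv:alg-geom/9212001.

\bibitem[EKL]{EKL} T. Ekholm, P. Kucharski and P. Longhi,
{\em Physics and geometry of knots-quivers correspondence},
Comm. Math. Phys. 379 (2020), 361--415.

\bibitem[Fu]{Fu} K. Fukaya,
{\em Cyclic symmetry and adic convergence in Lagrangian Floer theory},
Kyoto J. Math. 50 (2010), 521--590, arXiv:0907.4219.

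\bibitem[FOOO1]{FOOO1} K. Fukaya, Y.-G. Oh, H. Ohta and K. Ono,
{\em Lagrangian intersection Floer theory: anomaly and obstruction, I, II},
AMS/IP Studies in Advanced Math. 46 (2009).

\bibitem[FOOO2]{FOOO2} K. Fukaya, Y.-G. Oh, H. Ohta and K. Ono,
{\em Construction of Kuranishi structures on the moduli spaces of
pseudo-holomorphic disks: II}, arXiv:1808.06106.

\bibitem[FOOO3]{FOOO3} K. Fukaya, Y.-G. Oh, H. Ohta and K. Ono,
{\em Kuranishi structures and virtual fundamental chains},
Springer Monographs in Math. (2020).

\bibitem[Hon]{Hong} H. Hong,
{\em Maurer--Cartan deformation of Lagrangians}, arXiv:2009.02850.

\bibitem[H\"or]{Ho} L. H\"ormander,
{\em An introduction to complex analysis in several variables}, 3rd ed.,
North-Holland (1990).

\bibitem[KM]{KM} M. Kapovich and J. Millson,
{\em On representation varieties of Artin groups, projective arrangements and
the fundamental groups of smooth complex algebraic varieties},
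Publ. Math. IH\'ES 88 (1998), 5--95.

\bibitem[KL]{KL} S. Katz and C.-C. M. Liu,
{\em Enumerative geometry of stable maps with Lagrangian boundary conditions
and multiple covers of the disc}, Adv. Theor. Math. Phys. 5 (2001), 1--49.

\bibitem[LM]{LM} P. Lisca and G. Mati\'c,
{\em Tight contact structures and Seiberg--Witten invariants},
Invent. Math. 129 (1997), 509--525.

\bibitem[Mc]{Mc} R. McLean,
{\em Deformations of calibrated submanifolds},
Comm. Anal. Geom. 6 (1998), 705--747.

\bibitem[Mn]{Mn} N. Mn\"ev,
{\em The universality theorems on the classification problem of configuration
varieties and convex polytopes varieties},
Lecture Notes in Math. 1346, Springer (1988), 527--543.

\bibitem[Na]{Na} R. Narasimhan,
{\em The Levi problem for complex spaces II}, Math. Ann. 146 (1962), 195--216.

\bibitem[OV]{OV} H. Ooguri and C. Vafa,
{\em Knot invariants and topological strings},
Nuclear Phys. B 577 (2000), 419--438.

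\bibitem[So]{So} J. Solomon,
{\em Involutions, obstructions and mirror symmetry},
Adv. Math. 367 (2020), 107107.

\bibitem[Tu]{Tu} J. Tu,
{\em On the reconstruction problem in mirror symmetry},
Adv. Math. 256 (2014), 449--478.

\bibitem[Va]{Va} R. Vakil,
{\em Murphy's law in algebraic geometry: badly-behaved deformation spaces},
Invent. Math. 164 (2006), 569--590.

\bibitem[Yu1]{Yu1} H. Yuan,
{\em Family Floer program and non-archimedean SYZ mirror construction},
arXiv:2003.06106.

\bibitem[Yu2]{Yu2} H. Yuan,
{\em Family Floer mirror space for local SYZ singularities},
arXiv:2206.04652.

\end{thebibliography}

\end{document}
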